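\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Nloc}{N^{1,p}_{\loc}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\bf\Large Exact Parameter Ranges and Optimal Exponents for Nonlocal
Poincar\'e Inequalities on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
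\maketitle
\vspace{-1.3cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract.}\quad
Let $p\in[1,\infty)$, and let $X$ be a complete doubling metric measure space.
Dai, Hyt\"onen, Yang, Yuan and Zhao proved Poincar\'e inequalities for two
families of nonlocal nonconvex functionals with a parameter $\gamma<0$, in
ranges of $\gamma$ that are sharp over a class of spaces. We characterize the
validity of these inequalities on each individual space. For Sobolev functions
and any $\gamma<0$, they hold if and only if $X$ is a $p$-Poincar\'e space. For
measurable functions, they hold if and only if a qualitative removability
condition is satisfied as well. In both cases the exponent $p$ on the left-hand
side improves to a Sobolev exponent, which depends on $\gamma$ and is optimal
on $\R^N$. A local test for removability recovers the known ranges. We compute
the exact ranges on Riemannian manifolds and on some weighted Euclidean spaces,
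where they can be much larger, and show that characteristic functions do not
determine them. The proofs rest on a multiscale decomposition built from medians.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A Poincar\'e inequality bounds the oscillation of a function by the energy of
its gradient. In its nonlocal nonconvex variants, that energy is replaced by a
weighted measure of the set of pairs at which a difference quotient exceeds a
threshold. The weight and the threshold involve a parameter $\gamma$. This
article characterizes, for each complete doubling metric measure space, the
negative values of $\gamma$ for which such an inequality holds.

\subsection{Background}

For $p\in[1,\infty)$ and $\lambda\in(0,\infty)$, Brezis et al.\ \cite{BSVY}
studied the Euclidean functionals
\[
 \lambda^p\iint_{\{|f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\}}
 |x-y|^{\gamma p-N}\,dx\,dy.
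\]
The case $\gamma=-1$ goes back to Nguyen \cite{Ng06} and Bourgain and Nguyen
\cite{BN}, and Nguyen \cite{Ng11} proved Poincar\'e and Sobolev inequalities for
it. Picenni \cite{Pic} obtained the Poincar\'e inequality for $\gamma<-1$. Dai et
al.\ \cite{DYYZ} showed that, for $\gamma<0$, it holds for all measurable
functions precisely when $\gamma\le-\frac1p$. For $\gamma\in(-\frac1p,0)$, the
$\Gamma$-limit of the functionals as $\lambda\to0^+$ is zero; see
\cite{Ng25,LYYYZ}. Characterizations of Sobolev spaces on metric measure spaces
by related quantities can be found in \cite{DMS,HYYZ}.

The closest earlier result is \cite[Theorem~1.1]{DHYYZ}, due to Dai, Hyt\"onen,
Yang, Yuan and Zhao. It concerns the distance functional ($\phi=\rho$) and the
volume functional ($\phi=V$) recalled below. On a complete doubling
$q$-Poincar\'e space with $q\in[1,p]$, lower dimension $d$, and upper dimension
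$D$, it gives the inequality \eqref{eq:NPI} with $s=p$ provided that
\begin{equation}\label{eq:old}
 -\gamma p\ge\min\{q,D\}\ \text{ if }\phi=\rho,\qquad
 -\gamma p\ge\min\Big\{1,\frac qd\Big\}\ \text{ if }\phi=V.
\end{equation}
For each negative $\gamma$ outside \eqref{eq:old}, the same article constructs
some space with the given exponents on which a characteristic function violates
the inequality. This leaves open what the range is on a given space, what
survives outside that range, whether the Poincar\'e assumption is necessary, and
whether the exponent on the left-hand side can be raised. We address these four
questions.

\subsection{Main Results}

Throughout, $(X,\rho)$ is a complete metric space with at least two points and
$\mu$ is a Borel regular measure on $X$. Balls are open. Put
$V(x,t):=\mu(B(x,t))$ and $V(x,y):=V(x,\rho(x,y))$. We assume that $\mu$ is
\emph{doubling}, and we fix an \emph{upper dimension} $D\in(0,\infty)$:
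\begin{equation}\label{eq:doubling}
 0<V(x,R)\le C_{\rm u}\Big(\frac Rt\Big)^DV(x,t)<\infty,
 \qquad x\in X,\quad 0<t\le R<\infty.
\end{equation}
We call $X$ a \emph{$q$-Poincar\'e space} if there are $C_P,\Lambda_P\in[1,\infty)$
such that
\begin{equation}\label{eq:PI}
 \fint_B|u-u_B|\,d\mu\le C_Pr_B\Big(\fint_{\Lambda_PB}g^q\,d\mu\Big)^{\frac1q}
\end{equation}
for any ball $B$, any $u\in L^1_{\loc}(\mu)$, and any upper gradient $g$ of $u$.
For an open set $\Omega$, we write $u\in\Nloc(\Omega)$ if $u$ agrees almost
everywhere with a function in the local Newtonian Sobolev space. The minimal
$p$-weak upper gradient of that function is denoted by $g_u$; see \cite{BB,HKST}.

Let $p\in[1,\infty)$, $\gamma\in(-\infty,0)$, and $\phi\in\{\rho,V\}$. As in
\cite{DHYYZ}, set $\phi(B):=r_B$ if $\phi=\rho$, set $\phi(B):=\mu(B)$ if
$\phi=V$, and define
\[
 \E_\lambda(f;E):=\lambda^p
 \iint_{\substack{x,y\in E\\|f(x)-f(y)|>\lambda\rho(x,y)\phi(x,y)^\gamma}}
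 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\,d\mu(x)\,d\mu(y),
\]
the diagonal being excluded. We study the inequality
\begin{equation}\label{eq:NPI}
 \Big(\fint_B\fint_B|f(x)-f(y)|^s\,d\mu(x)\,d\mu(y)\Big)^{\frac ps}
 \le C\lambda^pr^p\phi(B)^{\gamma p}+C\frac{r^p}{\mu(B)}\E_\lambda(f;\Lambda B).
\end{equation}
It is said to \emph{hold for a class of functions} if some $C,\Lambda\in[1,\infty)$
work for any $f$ in the class, any $\lambda\in(0,\infty)$, and any ball $B$ with
radius $r\in(0,2\diam X)$. The exponents that we allow are
\begin{equation}\label{eq:s}
 s\in[p,\infty)\ \text{ with }\ \frac1s\ge\frac1p-\frac1{D_\gamma},\qquad
 D_\gamma:=\begin{cases}\max\{D,-\gamma p\}&\text{if }\phi=\rho,\\
 D\max\{1,-\gamma p\}&\text{if }\phi=V.\end{cases}
\end{equation}

For Sobolev functions, no restriction on $\gamma\in(-\infty,0)$ is needed.

\begin{theorem}\label{thm:sobolev}
Let $p\in[1,\infty)$, $\gamma\in(-\infty,0)$, and $\phi\in\{\rho,V\}$.
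\begin{enumerate}[\rm(i)]
\item If $X$ is a $p$-Poincar\'e space and $s$ satisfies \eqref{eq:s}, then
\eqref{eq:NPI} holds for $\Nloc(X)$. The constants $C$ and $\Lambda$ depend only
on $p$, $\gamma$, $s$, and the constants in \eqref{eq:doubling} and in
\eqref{eq:PI} with $q=p$.
\item If \eqref{eq:NPI} with $s=p$ holds for Lipschitz functions, then $X$ is a
$p$-Poincar\'e space.
\end{enumerate}
\end{theorem}

On $\R^N$, with $D=N$, the bound on $s$ in \eqref{eq:s} is optimal for every
$\gamma\in(-\infty,0)$; see Proposition~\ref{prop:s}.

Measurable functions require one more condition. It concerns Haj\l asz gradients
that are only valid below a scale depending on the point.

\begin{definition}\label{def:gauge}
A \emph{gauge} is a Borel function $\delta:X\to[0,1]$ that is positive almost
everywhere.
\begin{enumerate}[(i)]
\item It is \emph{admissible} if
$\int_B\phi(B(x,\delta(x)))^{\gamma p}\,d\mu(x)<\infty$ for any ball $B$. For
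$\phi=\rho$, this means that $\delta^{\gamma}\in L^p_{\loc}(\mu)$.
\item A measurable $g\ge0$ is a \emph{$\delta$-gradient} of $u$ on an open set
$\Omega$ (by default, on $X$) if, for all $x,y\in\Omega$ outside a fixed null set,
\[
 \rho(x,y)\le\min\{\delta(x),\delta(y)\}\ \Longrightarrow\
 |u(x)-u(y)|\le\rho(x,y)[g(x)+g(y)].
\]
\item The gauge is \emph{$p$-removable} if any bounded measurable function with
bounded support and with a $\delta$-gradient in $L^p(\mu)$ belongs to $\Nloc(X)$.
\end{enumerate}
\end{definition}

The model is $\delta=\min\{1,\frac12\dist(\cdot,S)\}$ for a closed null set $S$.
We call such a set \emph{$p$-removable} if any bounded $u\in\Nloc(X\setminus S)$
with $g_u\in L^p(\mu)$ belongs to $\Nloc(X)$; compare \cite{Kos,BBL}. Below,
$\dot M^{1,p}(\mu)$ is the space of functions for which the inequality in
Definition~\ref{def:gauge}(ii) holds with some $g\in L^p(\mu)$ and without any
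restriction on $\rho(x,y)$. Its seminorm is the infimum of $\|g\|_{L^p(\mu)}$.

\begin{theorem}\label{thm:char}
Let $p\in[1,\infty)$, $\gamma\in(-\infty,0)$, and $\phi\in\{\rho,V\}$. The
following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Inequality \eqref{eq:NPI} with $s=p$ holds for all measurable functions.
\item $X$ is a $p$-Poincar\'e space and any admissible gauge is $p$-removable.
\item For any $s$ satisfying \eqref{eq:s}, inequality \eqref{eq:NPI} holds for all
measurable functions.
\end{enumerate}
In this case, the constants of Theorem~\ref{thm:sobolev}{\rm(i)} can be used. If
$p\in(1,\infty)$, a further equivalent statement is the following.
\begin{enumerate}
\item[\rm(iv)] $X$ is a $p$-Poincar\'e space, and any $f\in L^1_{\loc}(\mu)$ with
$\liminf_{\lambda\to0^+}\E_\lambda(f;X)<\infty$ belongs to $\dot M^{1,p}(\mu)$.
\end{enumerate}
\end{theorem}

Let $\mathcal R_p^\phi(X)$ be the set of all $\gamma\in(-\infty,0)$ for which
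(i)--(iii) hold. Removability involves no constants, so it can be checked locally
and without uniformity.

\begin{theorem}\label{thm:local}
Let $X$ be a $p$-Poincar\'e space, and let $S\subset X$ be a closed $p$-removable
null set, possibly empty. Assume that any point of $X\setminus S$ has an open
neighborhood $\Omega$ with the following property. For some $q\in[1,p]$ and
$t_0,c\in(0,\infty)$, the balls $B(x,t)$ with $x\in\Omega$ and $t\in(0,t_0)$ satisfy
\eqref{eq:PI} with common constants, and
\begin{equation}\label{eq:local}
 \phi(B(x,t))^{\gamma p}\max\{t^q,V(x,t)\}\ge c.
\end{equation}
Here $q$ and all constants may depend on $\Omega$. Then $\gamma\in\mathcal R_p^\phi(X)$.
\end{theorem}

\begin{remark}
In the setting of \eqref{eq:old}, one has $t^D\lesssim V(x,t)\lesssim t^d$ for $x$
in a bounded set and small $t$. Hence \eqref{eq:old} implies \eqref{eq:local}, and
\cite[Theorem~1.1]{DHYYZ} follows by taking $S=\emptyset$. The exponent $p$ on its
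left-hand side is raised to any $s$ in \eqref{eq:s}.
\end{remark}

Next we compute some exact ranges. Here $A_p$ is the Muckenhoupt class.

\begin{theorem}\label{thm:ranges}
Let $X$ be a $p$-Poincar\'e space.
\begin{enumerate}[\rm(i)]
\item The set $\mathcal R_p^\phi(X)$ is an interval unbounded from below, and
$\mathcal R_p^\rho(X)\subset(-\infty,-\frac1p]$.
\item If $X$ is an $N$-dimensional Riemannian manifold without boundary, with its
distance and volume, then
$\mathcal R_p^\rho(X)=(-\infty,-\frac1p]$ and $\mathcal R_p^V(X)=(-\infty,-\frac1{Np}]$.
\item Let $K\subset\R$ be a compact Ahlfors $\alpha$-regular set with
$\alpha\in(0,1)$, or a point with $\alpha:=0$. Let $0<\beta<(p-1)(1-\alpha)$, and
let $X:=\R^N$ with $d\mu:=\dist(x_1,K)^\beta\,dx$. Then
\[
 \mathcal R_p^\rho(X)=\Big(-\infty,-\frac{1+\beta}p\Big]\quad\text{and}\quad
 \mathcal R_p^V(X)=\Big(-\infty,-\frac{1+\beta}{(N+\beta)p}\Big].
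\]
\item For any $\beta\in(0,\infty)$, there is a weight $\omega$ on $\R^2$, belonging
to $A_p$ for all $p>1+\beta$, such that $X:=(\R^2,\omega\,dx)$ satisfies
\[
 \mathcal R_p^\rho(X)=\begin{cases}
 (-\infty,-\frac{1+\beta}p]&\text{if }p\in(1+\beta,2+\beta),\\
 (-\infty,-\frac1p]&\text{if }p\in(2+\beta,\infty).\end{cases}
\]
In the first case, for $\gamma\in(-\frac{1+\beta}p,-\frac1p]$, inequality
\eqref{eq:NPI} with $\phi=\rho$ nevertheless holds for all characteristic functions.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The connected sum of two copies of $\R^N$, $N\ge2$, is a $q$-Poincar\'e space
only for $q>N$. There \eqref{eq:old} requires $-\gamma p\ge N$ for $\phi=\rho$ and
$-\gamma p\ge1$ for $\phi=V$. The true thresholds are $1$ and $\frac1N$.
\item The space in part (iii) is a $q$-Poincar\'e space only for
$q>1+\frac\beta{1-\alpha}$; see \cite{BBK,DILTV}. Moreover, $d\le N$ and
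$D\ge N+\beta$. Thus both ranges are strictly larger than \eqref{eq:old} when $N\ge2$.
\item Whether some nontrivial characteristic function has finite energy depends, for
$\gamma>-1$, only on the product $\gamma p$, and all counterexamples in \cite{DHYYZ}
are of this kind. Part (iv) shows that no criterion in terms of characteristic
functions, or of $\gamma p$ alone, can replace removability.
\item We do not obtain a closed formula for the endpoint of $\mathcal R_p^\phi(X)$
on a general space. We also do not decide whether gauges of the form
$\min\{1,\frac12\dist(\cdot,S)\}$ suffice in Theorem~\ref{thm:char}(ii).
\end{enumerate}
\end{remark}

Let $\mathcal S_p(f)$ denote $\|f\|_{\dot M^{1,p}(\mu)}^p$ if $p>1$ and the total
variation $|Df|(X)$ if $p=1$. It is infinite outside the corresponding space.

\begin{corollary}\label{cor:liminf}
Let $X$ be a $p$-Poincar\'e space, $\gamma\in(-\infty,0)$, $\lambda_n\to0^+$, and
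$f_n\to f$ in $L^1_{\loc}(\mu)$. If $\gamma\in\mathcal R_p^\phi(X)$, or if
$f_n\in\Nloc(X)$ for all $n$, then
\[
 \mathcal S_p(f)\le C\liminf_{n\to\infty}\E_{\lambda_n}(f_n;X),
\]
where $C$ depends only on $p$, $\gamma$, and the constants in \eqref{eq:doubling}
and \eqref{eq:PI}.
\end{corollary}

In particular, the zero $\Gamma$-limit on $\R^N$ for $\gamma\in(-\frac1p,0)$ cannot
be attained along Sobolev functions at any nonconstant $f$.

The proof in \cite{DHYYZ} uses curves for one part of \eqref{eq:old} and adaptive
dyadic partitions for the other. We use a single decomposition instead. We expand
$f$ into differences of median convolutions at consecutive scales and subtract, at
each scale, the part that the energy certifies to be small. What remains has a
$\delta$-gradient controlled by the energy, for an admissible gauge $\delta$. The
energy density and its pointwise estimate are adapted from
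\cite[Subsection~2.3]{DHYYZ}, and median convolutions are taken from \cite{HKT}.
Splitting a multiscale expansion at a threshold is familiar from distance theorems
for H\"older classes \cite{SS,DSYYZ}. Using finite energy to remove a small-scale
remainder appears in \cite{DYYZ}, where it is credited to R.~L.~Frank. The example
in Theorem~\ref{thm:ranges}(iv) is modeled on Koskela's removability results for
subsets of hyperplanes \cite{Kos}.

Section~\ref{sec:prelim} collects estimates for medians and gauges.
Section~\ref{sec:decomp} contains the decomposition and the proofs of
Theorems~\ref{thm:sobolev} and~\ref{thm:char} and Corollary~\ref{cor:liminf}.
Section~\ref{sec:remov} gives criteria for removability, including
Theorem~\ref{thm:local}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:ranges}
and the optimality of \eqref{eq:s}.

As for notation, $a\lesssim b$ stands for $a\le Cb$ with a constant independent of
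the function, the ball, the scale, and $\lambda$, and $a\sim b$ stands for
$a\lesssim b\lesssim a$. The ball $\tau B$ is concentric with $B$ and has radius
$\tau r_B$. Measurable functions are real-valued and are replaced by Borel
representatives. Finally, $A_th(x):=\fint_{B(x,t)}h\,d\mu$ and
$\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/\rho(x,y)$, with $\Lip u(x):=0$ at isolated
points.

\section{Median and Gauge Estimates}\label{sec:prelim}

After recalling some known results, we treat median convolutions in
Subsection~\ref{sec:median} and $\delta$-gradients in Subsection~\ref{sec:gauge}.

Put $w(x,t):=\phi(B(x,t))^\gamma$, which is nonincreasing in $t$. By
\eqref{eq:doubling}, $w(x,t)\sim w(y,t')$ whenever $t\sim t'$ and
$\rho(x,y)\lesssim t$, and
\begin{equation}\label{eq:w-up}
 w(x,t)\lesssim(R/t)^{D_\gamma/p}w(x,R),\qquad 0<t\le R.
\end{equation}
A Poincar\'e space is connected \cite[Proposition~4.2]{BB}. If $X$ is connected,
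then by \cite[Corollary~3.8]{BB} there are $d,a\in(0,\infty)$, depending only on
$\gamma$ and the constants in \eqref{eq:doubling}, such that
\begin{equation}\label{eq:w-low}
 V(x,t)\lesssim(t/R)^dV(x,R),\qquad w(x,R)\lesssim(t/R)^aw(x,t),
 \qquad 0<t\le R<2\diam X.
\end{equation}
We also use the following facts.
\begin{enumerate}[(F1)]
\item On a $p$-Poincar\'e space there is $\sigma\in[1,\infty)$ such that, for any
$s\in[p,\infty)$ with $\frac1s\ge\frac1p-\frac1D$, any ball $B$, and any
$v\in\Nloc(X)$,
\[
 \Big(\fint_B|v-v_B|^s\,d\mu\Big)^{\frac1s}\lesssim
 r_B\Big(\fint_{\sigma B}g_v^p\,d\mu\Big)^{\frac1p};
\]
see \cite[Theorem~5.1]{HK} and \cite[Section~4.4]{BB}.
\item If \eqref{eq:PI} holds for all Lipschitz $u$ with $g=\Lip u$, then $X$ is a
$q$-Poincar\'e space \cite[Theorem~2]{Keith}.
\item For locally Lipschitz $u$, the function $\Lip u$ is an upper gradient. For
$u,v\in\Nloc(\Omega)$, one has $g_u=g_v$ almost everywhere on $\{u=v\}$; see
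\cite[Chapters~1 and~2]{BB}.
\item If $q\in[1,\infty)$ and $h\in L^q_{\loc}(\mu)$, then $A_th\to h$ in
$L^q_{\loc}(\mu)$ as $t\to0^+$.
\end{enumerate}

\subsection{Median Convolutions}\label{sec:median}

For $t\in(0,\infty)$, fix a maximal $t$-separated set $\{x_i\}$, and put
$B_i:=B(x_i,t)$. Fix a partition of unity $\{\varphi_i\}$ such that $\varphi_i$ is
nonnegative, is $C/t$-Lipschitz, and vanishes outside $2B_i$. Let $m_i$ be a median
of $f$ on $B_i$; that is, neither $\{f>m_i\}$ nor $\{f<m_i\}$ occupies more than
half of $B_i$. The \emph{median convolution} of $f$ is the locally Lipschitz function
\[
 M_tf:=\sum_im_i\varphi_i.
\]

\begin{lemma}\label{lem:median}
Let $x\in X$, and let $I$ be a compact interval such that
$\mu(B_i\cap\{f\in I\})>\frac12\mu(B_i)$ whenever $B_i\subset B(x,9t)$. Then, for
any $z,z'\in B(x,6t)$,
\[
 M_tf(z)\in I\quad\text{and}\quad
 |M_tf(z)-M_tf(z')|\lesssim\frac{|I|}t\rho(z,z').
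\]
\end{lemma}

\begin{proof}
If $\varphi_i(z)+\varphi_i(z')>0$, then $B_i\subset B(x,9t)$, and hence $m_i\in I$.
There are boundedly many such $i$. For $c\in I$, we have
$M_tf(z)-M_tf(z')=\sum_i(m_i-c)[\varphi_i(z)-\varphi_i(z')]$. Both assertions follow.
\end{proof}

Note that $\mu(B_i)\sim V(x,9t)$ whenever $B_i\subset B(x,9t)$. By Chebyshev's
inequality, for any $c\in\R$, Lemma~\ref{lem:median} applies to an interval centered
at $c$ of length $C\fint_{B(x,9t)}|f-c|\,d\mu$. Thus, for $f\in L^1_{\loc}(\mu)$, we
have $M_tf\to f$ at Lebesgue points as $t\to0^+$, and
\begin{equation}\label{eq:lipM}
 \Lip M_tf(x)\lesssim\frac1t\fint_{B(x,9t)}|f-f_{B(x,9t)}|\,d\mu.
\end{equation}
The next lemma is standard; see \cite[Section~10.3]{HKST}.

\begin{lemma}\label{lem:pair}
Let $u$ be bounded and measurable, let $0\le g\in L^p(\mu)$, and let $\Omega$ be
open. Assume that, for some $C,\tau\in[1,\infty)$,
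\[
 \fint_B|u-u_B|\,d\mu\le Cr_B\Big(\fint_{\tau B}g^p\,d\mu\Big)^{\frac1p}
\]
for all sufficiently small balls centered in $\Omega$. Then $u\in\Nloc(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$ be open. For small $t$, \eqref{eq:lipM} gives
$(\Lip M_tu)^p\lesssim A_{9\tau t}(g^p)$ on $\Omega'$, and the right-hand side
converges in $L^1(\Omega')$. Hence $\Lip M_tu$ converges weakly in $L^p(\Omega')$
along a sequence $t\to0^+$; for $p=1$ this uses the Dunford--Pettis theorem. Also,
$M_tu\to u$ in $L^p(\Omega')$. By Mazur's lemma, suitable convex combinations of
these functions and of their upper gradients converge in $L^p(\Omega')$. The
conclusion then follows from \cite[Proposition~2.3]{BB}.
\end{proof}

\subsection{Gradients Relative to a Gauge}\label{sec:gauge}

Part (ii) of the next lemma is a variant of the usual upper bound for these
functionals in terms of a Haj\l asz gradient; compare \cite{Ng06,DMS}.

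\begin{lemma}\label{lem:gauge}
Let $g$ be a $\delta$-gradient of $u$ on an open set $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $u\in\Nloc(\Omega)$, then $g_u\le2g$ almost everywhere in $\Omega$.
\item For any measurable $E\subset\Omega$ and any $\lambda\in(0,\infty)$,
\[
 \E_\lambda(u;E)\lesssim\int_E\big[g(x)^p+\lambda^pw(x,\delta(x))^p\big]\,d\mu(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), fix $n\in\mathbb N$, a rational $L>0$, and a ball $B$ of radius
$\frac1{2n}$. After a null set is removed, $u$ is $2L$-Lipschitz on
$\Omega\cap B\cap\{\delta>\frac1n,\ g\le L\}$. Extending it to a $2L$-Lipschitz
function on $X$ and using (F3), we get $g_u\le2L$ almost everywhere on this set.
Countably many choices of $n$, $L$, and $B$ give (i).

For (ii), we first observe that, for any $x\in X$ and $H\in(0,\infty)$,
\begin{equation}\label{eq:kernel}
 \int_{\{y\ne x:\ \phi(x,y)^\gamma\le H\}}
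 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\,d\mu(y)\lesssim H^p.
\end{equation}
Indeed, write $H=v^\gamma$ and split the domain into the layers
$\{2^jv\le\phi(x,y)<2^{j+1}v\}$ with $j\ge0$. The integral of $1/V(x,y)$ over each
layer is bounded by a constant. For $\phi=\rho$, this is the doubling condition.
For $\phi=V$, the layer lies in the union of the concentric balls
$B(x,2\rho(x,y))$, with $y$ in the layer, and these have measure $\lesssim2^jv$.
Summing $(2^jv)^{\gamma p}$ gives \eqref{eq:kernel}.

Now put $H(x):=w(x,\delta(x))+2g(x)/\lambda$. Almost any pair $(x,y)$ that
contributes to $\E_\lambda(u;E)$ satisfies one of the inequalities
\[
 \rho(x,y)>\delta(x),\qquad\rho(x,y)>\delta(y),\qquad
 \lambda\phi(x,y)^\gamma<g(x)+g(y).
\]
Hence $\phi(x,y)^\gamma\le H(x)$ or $\phi(y,x)^\gamma\lesssim H(y)$. The kernel is
symmetric up to a constant factor, so \eqref{eq:kernel} yields
$\E_\lambda(u;E)\lesssim\lambda^p\int_EH^p\,d\mu$. This proves (ii).
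\end{proof}

\section{The Decomposition Method}\label{sec:decomp}

The following proposition is the core of the article. It needs neither a
Poincar\'e inequality nor a restriction on $\gamma\in(-\infty,0)$. We prove it in
Subsection~\ref{sec:construct} and apply it in Subsections~\ref{sec:poincare}
and~\ref{sec:asymp}.

\begin{proposition}\label{prop:decomp}
Let $X$ be connected, $\tau\in[1,\infty)$, and $s$ be as in \eqref{eq:s}. Let $B$
be a ball with radius $r\in(0,2\diam X)$, and put $U:=\tau B$ and $r_j:=2^{-j}r$.
Let $f$ be measurable with $\E_1(f;(\tau+9)B)<\infty$. Then there are measurable
functions $u$ and $G$ on $U$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $\displaystyle\fint_UG^p\,d\mu\lesssim\phi(B)^{\gamma p}
+\frac{\E_1(f;(\tau+9)B)}{\mu(B)}$.
\item $\displaystyle\Big(\fint_B|f-u|^s\,d\mu\Big)^{\frac1s}\lesssim
r\Big(\fint_UG^p\,d\mu\Big)^{\frac1p}$.
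\item There is an admissible gauge $\delta\le r$ such that $CG$ is a
$\delta$-gradient of $u$ on $U$.
\item There are increasing sets $F_J\subset U$ with $\mu(U\setminus F_J)\to0$ and
locally Lipschitz functions $u_J$ on $X$ such that $u_J=u$ on $F_J$ and
\[
 \Lip u_J\lesssim G+\one_{U\setminus F_J}\Lip M_{r_J}f
 \quad\text{almost everywhere in }U.
\]
\end{enumerate}
The constants depend only on $p$, $\gamma$, $s$, $\tau$, and those in
\eqref{eq:doubling}.
\end{proposition}

\subsection{Construction of the Decomposition}\label{sec:construct}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Write $E:=(\tau+9)B$, $w_j(x):=w(x,r_j)$, and $f_j:=M_{r_j}f$ for integers
$j\ge0$. By \eqref{eq:w-low}, for any fixed $\kappa>0$,
\begin{equation}\label{eq:geom}
 \sum_{j=0}^kw_j(x)^\kappa\lesssim w_k(x)^\kappa,\quad\text{and}\quad
 w_k(x)\to\infty\ \text{ as }k\to\infty.
\end{equation}

\emph{Step 1: the good scales.} For $x\in U$, define
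\[
 G_0(x)^p:=\int_E\one_{\{|f(x)-f(y)|>\rho(x,y)\phi(x,y)^\gamma\}}
 \frac{\phi(x,y)^{\gamma p}}{V(x,y)}\,d\mu(y),
\]
so that $\int_UG_0^p\,d\mu\le\E_1(f;E)$. For a small constant $c_0$ chosen in
Step 2, put
\[
 F_j:=\{x\in U:G_0(x)\le c_0w_j(x)\},\qquad k(x):=\min\{j\ge0:x\in F_j\},\qquad
 G(x):=w_{k(x)}(x).
\]
The sets $F_j$ increase, and they cover $U$ up to a null set, which we discard. If
$k(x)=0$, then $G(x)\sim\phi(B)^\gamma$. If $k(x)\ge1$, then $x\notin F_{k(x)-1}$,
so $G(x)\sim w_{k(x)-1}(x)<G_0(x)/c_0$. This proves (i). In all cases
$G\gtrsim\phi(B)^\gamma$.

\emph{Step 2: median convolutions near $F_j$.} We claim that, for $x\in F_j$,
$l\in\{j,j+1\}$, and $z,z'\in B(x,3r_j)$,
\begin{equation}\label{eq:near}
 |f_l(z)-f(x)|\lesssim r_jw_j(x)\quad\text{and}\quad
 |f_l(z)-f_l(z')|\lesssim w_j(x)\rho(z,z').
\end{equation}
Let $B_i\subset B(x,9r_l)\subset E$ be one of the balls used to define $f_l$. By
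\eqref{eq:w-low}, there is a constant $\eta\in(0,1)$ such that
$V(x,\eta r_j)\le\frac14\mu(B_i)$. For $y\in B_i\setminus B(x,\eta r_j)$, we have
$\rho(x,y)\sim r_j$, $\phi(x,y)^\gamma\sim w_j(x)$, and $V(x,y)\sim\mu(B_i)$. Let
$Y$ be the set of these $y$ for which $|f(x)-f(y)|>\rho(x,y)\phi(x,y)^\gamma$. Then
\[
 w_j(x)^p\frac{\mu(Y)}{\mu(B_i)}\lesssim G_0(x)^p\le c_0^pw_j(x)^p.
\]
Choose $c_0$ so that this forces $\mu(Y)<\frac14\mu(B_i)$. Then
$|f-f(x)|\le Cr_jw_j(x)$ on more than half of $B_i$. Since
$B(x,3r_j)\subset B(x,6r_l)$, Lemma~\ref{lem:median} gives \eqref{eq:near}.

\emph{Step 3: the small parts.} Define
\[
 \chi_j:=\min\Big\{1,\Big(2-\frac{\dist(\cdot,F_j)}{r_j}\Big)_+\Big\}
 \quad\text{and}\quad b_j:=\chi_j(f_{j+1}-f_j),
\]
with $\chi_j:=0$ if $F_j=\emptyset$. For any $z,z'\in X$ with $\rho(z,z')\le r_j$,
\begin{equation}\label{eq:b}
 |b_j(z)|\lesssim r_jw_j(z)\quad\text{and}\quad
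 |b_j(z)-b_j(z')|\lesssim w_j(z)\rho(z,z').
\end{equation}
This is trivial if $\chi_j(z)=\chi_j(z')=0$. Otherwise $z,z'\in B(x,3r_j)$ for some
$x\in F_j$. Then \eqref{eq:b} follows from \eqref{eq:near}, since $\chi_j$ is
$r_j^{-1}$-Lipschitz and $w_j(x)\sim w_j(z)$.

\emph{Step 4: the function $u$.} Put $u_J:=f_J-\sum_{j=0}^{J-1}b_j$. The difference
$u_{j+1}-u_j=(1-\chi_j)(f_{j+1}-f_j)$ vanishes within distance $r_j$ of $F_j$.
Since the sets $F_j$ increase,
\begin{equation}\label{eq:stable}
 u_J=u_k\ \text{ on }B(x,r_J)\quad\text{whenever }x\in F_k\text{ and }J\ge k.
\end{equation}
Define $u(x):=u_{k(x)}(x)$. Then $u=u_J$ on $F_J$. By \eqref{eq:near}, \eqref{eq:b},
and \eqref{eq:geom},
\begin{equation}\label{eq:ulip}
 |u_k(x)-u_k(y)|\lesssim w_k(x)\rho(x,y)
 \quad\text{whenever }x\in F_k\text{ and }\rho(x,y)\le r_k.
\end{equation}

Let $\delta:=\min\{1,r_{k(\cdot)}\}$ on $\bigcup_jF_j$ and $\delta:=\min\{1,r\}$
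elsewhere. This gauge is admissible because $G\in L^p(U)$. Let $x,y\in U$ satisfy
$\rho(x,y)\le\min\{\delta(x),\delta(y)\}$ and, say, $k(y)\le k(x)=:k$. Both points
lie in $F_k$, so \eqref{eq:ulip} gives $|u(x)-u(y)|\lesssim G(x)\rho(x,y)$. This
proves (iii).

If $x\in F_J$, then \eqref{eq:stable} and \eqref{eq:ulip} give
$\Lip u_J(x)=\Lip u_{k(x)}(x)\lesssim G(x)$. If $x\in U\setminus F_J$, then
\eqref{eq:b} and \eqref{eq:geom} give $\Lip u_J(x)\le\Lip f_J(x)+Cw_J(x)$, and
$w_J(x)\le G(x)$. This proves (iv).

\emph{Step 5: the error.} By \eqref{eq:near} and \eqref{eq:b},
\[
 |f(x)-u(x)|\le|f(x)-f_{k(x)}(x)|+\sum_{j<k(x)}|b_j(x)|
 \lesssim\sum_{j=0}^{k(x)}r_jw_j(x).
\]
We have $w_0\le w_j$, and $1-\frac ps\le\frac p{D_\gamma}$ by \eqref{eq:s}. So
\eqref{eq:w-up} gives
\[
 2^{-j}\lesssim(w_0/w_j)^{p/D_\gamma}\le(w_0/w_j)^{1-p/s}.
\]
Together with \eqref{eq:geom} for $\kappa=p/s$, this yields
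$|f-u|\lesssim r\phi(B)^{\gamma(1-p/s)}G^{p/s}$ on $B$. Therefore,
\[
 \Big(\fint_B|f-u|^s\,d\mu\Big)^{\frac1s}\lesssim
 r\phi(B)^{\gamma(1-p/s)}\Big(\fint_UG^p\,d\mu\Big)^{\frac1s}.
\]
Since $\phi(B)^\gamma\lesssim G$, we obtain (ii). This finishes the proof of
Proposition~\ref{prop:decomp}.
\end{proof}

\subsection{Poincar\'e Inequalities}\label{sec:poincare}

Both positive results start with the same reduction. Let $X$ be a $p$-Poincar\'e
space, let $\sigma$ be as in (F1), and put $\tau:=\sigma+2$ and $\Lambda:=\tau+9$.
Since $\E_\lambda(f;E)=\lambda^p\E_1(f/\lambda;E)$, we may take $\lambda=1$ in
\eqref{eq:NPI}. We may also assume that $\E_1(f;\Lambda B)<\infty$. By parts (i)
and (ii) of Proposition~\ref{prop:decomp}, it then suffices to show that
\begin{equation}\label{eq:goal}
 \Big(\fint_B\fint_B|u(x)-u(y)|^s\,d\mu(x)\,d\mu(y)\Big)^{\frac1s}
 \lesssim r\Big(\fint_UG^p\,d\mu\Big)^{\frac1p}.
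\end{equation}
Note that (F1) applies to $s$, because $D_\gamma\ge D$.

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
For (i), let $f\in\Nloc(X)$ and $h:=g_f^p$. By \eqref{eq:lipM} and \eqref{eq:PI},
we have $(\Lip M_{r_J}f)^p\lesssim A_{t_J}h$, where $t_J:=9\Lambda_Pr_J$. Hence,
by (F4),
\[
 \int_{U\setminus F_J}(\Lip M_{r_J}f)^p\,d\mu\lesssim
 \|A_{t_J}h-h\|_{L^1(U)}+\int_{U\setminus F_J}h\,d\mu\to0
 \quad\text{as }J\to\infty.
\]
Apply (F1) to $u_J$ and use Proposition~\ref{prop:decomp}(iv). Since $u_J\to u$
almost everywhere in $U$, Fatou's lemma gives \eqref{eq:goal}.

For (ii), let $f$ be Lipschitz and $t\in(0,1)$. The function
\[
 L_t(x):=\sup_{0<\rho(x,y)<2t}\frac{|f(x)-f(y)|}{\rho(x,y)},
\]
with $\sup\emptyset:=0$, is a $\delta$-gradient of $f$ for the constant gauge
$\delta=t$. Insert Lemma~\ref{lem:gauge}(ii) into \eqref{eq:NPI}, let
$\lambda\to0^+$, and then let $t\to0^+$. This gives
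\begin{equation}\label{eq:classical}
 \Big(\fint_B\fint_B|f(x)-f(y)|^s\,d\mu(x)\,d\mu(y)\Big)^{\frac ps}
 \lesssim r^p\fint_{\Lambda B}(\Lip f)^p\,d\mu
\end{equation}
for $r<2\diam X$. Larger balls equal $X$ and need no separate argument. Now (F2)
gives (ii), and Theorem~\ref{thm:sobolev} is proved.
\end{proof}

\begin{proof}[Proof of the equivalence of {\rm(i)--(iii)} in Theorem~\ref{thm:char}]
Clearly (iii) implies (i).

Assume (i). Then $X$ is a $p$-Poincar\'e space by Theorem~\ref{thm:sobolev}(ii). Let
$\delta$ be admissible, and let $u$ be bounded with a $\delta$-gradient
$g\in L^p(\mu)$. Insert Lemma~\ref{lem:gauge}(ii) into \eqref{eq:NPI} and let
$\lambda\to0^+$. We obtain
\begin{equation}\label{eq:limit}
 \fint_B\fint_B|u(x)-u(y)|^p\,d\mu(x)\,d\mu(y)\lesssim r^p\fint_{\Lambda B}g^p\,d\mu.
\end{equation}
By Lemma~\ref{lem:pair}, $u\in\Nloc(X)$. Thus (ii) holds.

Assume (ii). We verify \eqref{eq:goal}, with $u$, $G$, and $\delta$ as in
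Proposition~\ref{prop:decomp}. Let $\zeta:X\to[0,1]$ be $r^{-1}$-Lipschitz, equal
to $1$ on $\sigma B$, and equal to $0$ outside $(\sigma+1)B$. For $n\in\mathbb N$,
put
\[
 v_n:=\zeta\max\{-n,\min\{u,n\}\},
\]
extended by zero outside $U$. If $\rho(x,y)\le r$ and one of the two points lies in
$(\sigma+1)B$, then both lie in $U$. Hence $(CG+n/r)\one_U$ is a $\delta$-gradient
of $v_n$ on $X$. By removability, $v_n\in\Nloc(X)$.

On $\sigma B$, the function $CG$ alone is a $\delta$-gradient of $v_n$. So
Lemma~\ref{lem:gauge}(i) gives $g_{v_n}\le2CG$ there, uniformly in $n$. Applying
(F1) to $v_n$ and letting $n\to\infty$, we obtain \eqref{eq:goal} by Fatou's lemma.
This proves (iii), with the stated dependence of the constants.
\end{proof}

\subsection{Asymptotic Lower Bounds}\label{sec:asymp}

We follow the proof of \cite[Proposition~3.2]{DHYYZ}. Lemmas~3.3 and~3.4 of that
article, applied to the discrete convolutions used there, show that on a
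$p$-Poincar\'e space any $f\in L^1_{\loc}(\mu)$ satisfies
\begin{equation}\label{eq:discrete}
 \mathcal S_p(f)\lesssim\liminf_{t\to0^+}\frac1{t^p}\sum_i
 \int_{4B_i}|f-f_{4B_i}|^p\,d\mu.
\end{equation}
Here $B_i=B(x_i,t)$ and $\{x_i\}$ is a maximal $t$-separated set.

\begin{proof}[Proof of Corollary~\ref{cor:liminf}]
Pass to a subsequence along which the energies tend to their lower limit and
$f_n\to f$ almost everywhere. Under either assumption, \eqref{eq:NPI} with $s=p$
applies to $f_n$. By Fatou's lemma, for small $t$,
\[
 \frac1{t^p}\int_{4B_i}|f-f_{4B_i}|^p\,d\mu\lesssim
 \liminf_{n\to\infty}\E_{\lambda_n}(f_n;4\Lambda B_i).
\]
The balls $4\Lambda B_i$ have bounded overlap. Summing over $i$, using Fatou's lemma
again, and applying \eqref{eq:discrete}, we obtain the assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:char}]
Let $p>1$. Statement (i) implies (iv) by Theorem~\ref{thm:sobolev}(ii) and
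Corollary~\ref{cor:liminf}.

Assume (iv). Let $\delta$ be admissible, and let $u$ be bounded, vanish outside a
bounded set $K$, and have a $\delta$-gradient $g\in L^p(\mu)$. Put
$E:=\{\dist(\cdot,K)\le1\}$. A contributing pair outside $E\times E$ has one point in
$K$ and satisfies $\rho(x,y)>1$. Hence, by \eqref{eq:kernel} and
Lemma~\ref{lem:gauge}(ii),
\[
 \E_\lambda(u;X)\lesssim\int_Eg^p\,d\mu+\lambda^p\int_Ew(x,\delta(x))^p\,d\mu(x).
\]
So $u\in\dot M^{1,p}(\mu)$. Integrating the Haj\l asz inequality over $B\times B$ and
applying Lemma~\ref{lem:pair}, we get $u\in\Nloc(X)$. Thus (ii) holds.
\end{proof}

\section{Removability of Gauges}\label{sec:remov}

Subsection~\ref{sec:local} gives a density criterion for removability and deduces
Theorem~\ref{thm:local}. Subsection~\ref{sec:slice} applies the criterion on lines
in weighted Euclidean spaces.

\subsection{A Local Criterion}\label{sec:local}

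Fix $\varepsilon_0>0$, depending only on the constants in \eqref{eq:doubling}, such
that $4\varepsilon_0V(x,9t)<\mu(B_i)$ whenever $B_i\subset B(x,9t)$ is a ball used
to define $M_t$. For a gauge $\delta$, put
\[
 Z_t:=\big\{x\in X:\mu(B(x,t)\cap\{\delta<2t\})>\varepsilon_0V(x,t)\big\}.
\]

\begin{lemma}\label{lem:density}
Let $\Omega$ be open and $q\in[1,p]$. Assume that \eqref{eq:PI} holds with common
constants for all sufficiently small balls centered in $\Omega$, and that
$\mu(Z_t\cap\Omega)=o(t^q)$ as $t\to0^+$. Then any bounded measurable $u$ with a
$\delta$-gradient $g\in L^p(\mu)$ belongs to $\Nloc(\Omega)$.
\end{lemma}

\begin{proof}
Let $x\notin Z_{9t}$, and consider
\[
 Y:=\{y\in B(x,9t):\delta(y)\ge18t,\ g(y)\le\varepsilon_0^{-1}A_{9t}g(x)\},
\]
with the exceptional null set removed. Then
$\mu(B(x,9t)\setminus Y)\le2\varepsilon_0V(x,9t)$, so $Y$ occupies more than half of
each $B_i\subset B(x,9t)$. Any two points of $Y$ are at distance less than $18t$.
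Hence $u(Y)$ lies in an interval of length $36t\varepsilon_0^{-1}A_{9t}g(x)$. Using
Lemma~\ref{lem:median} outside $Z_{9t}$ and \eqref{eq:lipM} on $Z_{9t}$, we find that
\[
 \Lip M_tu\lesssim A_{9t}g+t^{-1}\|u\|_{L^\infty(\mu)}\one_{Z_{9t}}.
\]
The last term tends to zero in $L^q(\Omega)$. Apply \eqref{eq:PI} to $M_tu$ on a
small ball $B$ with $\Lambda_PB\subset\Omega$, and let $t\to0^+$. By (F4) and
H\"older's inequality,
\[
 \fint_B|u-u_B|\,d\mu\lesssim r_B\Big(\fint_{\Lambda_PB}g^p\,d\mu\Big)^{\frac1p}.
\]
Lemma~\ref{lem:pair}, applied on relatively compact open subsets of $\Omega$, finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\delta$ be admissible, and let $u$ be bounded with a $\delta$-gradient
$g\in L^p(\mu)$. Take a neighborhood $\Omega$ as in the statement, which we may
assume to be bounded. Let $\Omega^*$ be its $1$-neighborhood, and put
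$H(y):=w(y,\delta(y))^p$ and
\[
 \eta(t):=\int_{\Omega^*\cap\{\delta<2t\}}H\,d\mu.
\]
Admissibility gives $\eta(t)\to0$ as $t\to0^+$. If $t<1$ and $x\in Z_t\cap\Omega$,
then
\begin{equation}\label{eq:cost}
 V(x,t)w(x,t)^p\lesssim\int_{B(x,t)\cap\{\delta<2t\}}H\,d\mu\le\eta(t).
\end{equation}
For small $t$, the left-hand side is therefore less than $c$. So \eqref{eq:local}
forces $w(x,t)^p\ge ct^{-q}$, and \eqref{eq:cost} becomes
\[
 t^{-q}V(x,t)\lesssim\int_{B(x,t)\cap\{\delta<2t\}}H\,d\mu.
\]
Sum this over a maximal disjoint family of balls $B(x,t)$ centered in
$Z_t\cap\Omega$. The doubled balls cover $Z_t\cap\Omega$, so
$t^{-q}\mu(Z_t\cap\Omega)\lesssim\eta(t)\to0$.

By Lemma~\ref{lem:density}, $u\in\Nloc(X\setminus S)$, and $g_u\le2g$ by
Lemma~\ref{lem:gauge}(i). Since $S$ is $p$-removable, $u\in\Nloc(X)$. Thus $\delta$
is $p$-removable, and Theorem~\ref{thm:char} applies.
\end{proof}

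\subsection{Slicing in Weighted Euclidean Spaces}\label{sec:slice}

Let $p\in(1,\infty)$, $\omega\in A_p(\R^N)$, and $d\mu=\omega\,dx$. Then
$(\R^N,\mu)$ is a doubling $p$-Poincar\'e space, and
$L^p_{\loc}(\mu)\subset L^1_{\loc}(dx)$. A bounded function $u$ belongs to
$\Nloc(\Omega)$ if and only if $u\in W^{1,1}_{\loc}(\Omega)$ and
$|\nabla u|\in L^p_{\loc}(\Omega,\mu)$, and then $g_u=|\nabla u|$. For these facts,
see \cite[Chapter~15]{HKM}, \cite{Kil}, and \cite[Appendix~A.2]{BB}. For a line
$\ell$, let $\nu_\ell$ be the length measure on $\ell$ weighted by $\omega$.

\begin{lemma}\label{lem:slice}
Let $X:=(\R^N,\omega\,dx)$ be as above. Assume that, for almost any line $\ell$
parallel to a coordinate axis, $\omega|_\ell\in A_p(\ell)$ and
\begin{equation}\label{eq:line}
 \inf\{w(x,t)^p\nu_\ell(B(x,t)):x\in\ell,\ |x|\le R,\ t\in(0,1)\}>0
 \quad\text{for any }R\in(0,\infty).
\end{equation}
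Then $\gamma\in\mathcal R_p^\phi(X)$.
\end{lemma}

\begin{proof}
Let $\delta$ be admissible, and let $u$ be bounded with a $\delta$-gradient
$g\in L^p(\mu)$. By Fubini's theorem, on almost any such line, $g$ is a
$\delta$-gradient of $u|_\ell$, $g\in L^p(\nu_\ell)$, and
$w(\cdot,\delta(\cdot))\in L^p_{\loc}(\nu_\ell)$.

Form the sets $Z_t$ in the $p$-Poincar\'e space $(\ell,\nu_\ell)$. As in
\eqref{eq:cost}, the quantity $w(x,t)^p\nu_\ell(B(x,t))$ tends to zero uniformly for
$x\in Z_t$ in a bounded set. By \eqref{eq:line}, $Z_t$ thus misses any given bounded
set when $t$ is small. Lemmas~\ref{lem:density} and~\ref{lem:gauge}(i) show that
$u|_\ell\in W^{1,1}_{\loc}(\ell)$, with derivative bounded by $2g$.

By Fubini's theorem again, $|\int u\,\partial_i\varphi\,dx|\le2\int g|\varphi|\,dx$
for any test function $\varphi$ and any $i$. Hence $u\in W^{1,1}_{\loc}(\R^N)$ with
$|\partial_iu|\le2g$, and so $u\in\Nloc(X)$. The lemma now follows from
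Theorem~\ref{thm:char}.
\end{proof}

\section{Sharpness of the Parameter Ranges and Exponents}\label{sec:sharp}

We first prove Theorem~\ref{thm:ranges} and then show that \eqref{eq:s} cannot be
relaxed. In this section, $\theta:=-\gamma p$.

\begin{lemma}\label{lem:jump}
Let $\psi:X\to\R$ be $1$-Lipschitz and take both signs. If $\min\{1,|\psi|/2\}$ is an
admissible gauge, then $\gamma\notin\mathcal R_p^\phi(X)$.
\end{lemma}

\begin{proof}
For this gauge, $0$ is a $\delta$-gradient of $\one_{\{\psi>0\}}$. If
$\gamma\in\mathcal R_p^\phi(X)$, then \eqref{eq:limit} makes this function almost
everywhere constant on each ball. This fails on a ball in which $\psi$ takes both
signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranges}]
\emph{Part} (i). Gauges are bounded by $1$, so a gauge that is admissible for
$\gamma'$ is admissible for any $\gamma\in(\gamma',0)$. By Theorem~\ref{thm:char},
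$\gamma\in\mathcal R_p^\phi(X)$ thus implies $\gamma'\in\mathcal R_p^\phi(X)$ for all
$\gamma'<\gamma$. The set is nonempty by Theorem~\ref{thm:local}.

Now let $\phi=\rho$ and $\theta<1$. Fix distinct points $z_0,z_1$, and put
$R:=\rho(z_0,z_1)$. Then
\[
 \int_0^R\int_{B(z_0,R+2)}|\rho(x,z_0)-t|^{-\theta}\,d\mu(x)\,dt<\infty.
\]
So Lemma~\ref{lem:jump} applies to $\psi:=\rho(\cdot,z_0)-t$ for almost any
$t\in(0,R)$.

\emph{Part} (ii). A manifold locally satisfies \eqref{eq:PI} with $q=1$, and
$V(x,t)\sim t^N$ for $x$ in a bounded set and $t\le1$. Theorem~\ref{thm:local} and
part (i) give the result for $\phi=\rho$. A gauge is admissible for $(V,\gamma)$ if
and only if it is admissible for $(\rho,N\gamma)$. This gives the result for $\phi=V$.

\emph{Part} (iii). The weight $\dist(\cdot,K)^\beta$ belongs to $A_p(\R)$ by
\cite{DILTV}, and hence $\omega(x):=\dist(x_1,K)^\beta$ belongs to $A_p(\R^N)$. Write
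$h(x):=\dist(x_1,K)$. Since $K$ is porous, we have $V(x,t)\sim t^N[t+h(x)]^\beta$, and
$\nu_\ell(B(x,t))\sim t[t+h(x)]^\beta$ on lines in the $x_1$-direction. On almost any
line in another coordinate direction, $\omega$ is a positive constant.

By part (i), it suffices to check \eqref{eq:line} at the asserted endpoints. For
$\phi=\rho$ and $\theta=1+\beta$, it is immediate. Let $\phi=V$ and
$\theta=\frac{1+\beta}{N+\beta}\in[\frac1N,1]$. On lines in the $x_1$-direction,
\[
 w(x,t)^p\nu_\ell(B(x,t))\sim t^{1-N\theta}[t+h(x)]^{\beta(1-\theta)}
 \ge t^{1+\beta-(N+\beta)\theta}=1.
\]
On the other lines, this quantity is comparable to $t^{1-N\theta}\ge1$, with constants
depending on the line. So Lemma~\ref{lem:slice} applies.

Conversely, take $\psi(x):=x_1-z$ with $z\in K$. Then $\omega\le|\psi|^\beta$ and
$V(x,t)\gtrsim t^{N+\beta}$. The gauge in Lemma~\ref{lem:jump} is therefore admissible
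if $\beta-\theta>-1$ for $\phi=\rho$, and if $\beta-(N+\beta)\theta>-1$ for $\phi=V$.
This proves (iii).

\emph{Part} (iv). Enumerate the rationals as $\{q_n\}_{n\ge1}$, and put
\[
 K:=[0,1]\setminus\bigcup_{n\ge1}(q_n-4^{-n-1},q_n+4^{-n-1}).
\]
This set is compact and nowhere dense, and it has positive length. Each bounded
component $I$ of $\R\setminus K$ is a union of removed intervals, so
\begin{equation}\label{eq:gaps}
 \sum_I|I|^\kappa<\infty\quad\text{for any }\kappa\in(0,1].
\end{equation}
Define $S:=K\times\{0\}$, $m(x):=\max\{|x_2|,\dist(x_1,K)\}$, and $\omega:=m^\beta$.
The function $m$ is $1$-Lipschitz and vanishes exactly on $S$.

Let $p>1+\beta$. On a disc $B(z,t)$ with $m(z)\ge2t$, the weight is comparable to a
constant. On any other disc, $|x_2|^\beta\le\omega\lesssim t^\beta$. It follows that
$\omega\in A_p(\R^2)$. On vertical lines, $\omega\sim(|x_2|+c)^\beta$ for some
$c\ge0$. On horizontal lines other than the axis, $\omega\sim(1+|x_1|)^\beta$, with
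constants depending on the line. All these restrictions are $A_p$ weights, and they
satisfy $\nu_\ell(B(x,t))\gtrsim t^{1+\beta}$ for $t<1$. By Lemma~\ref{lem:slice},
$\gamma\in\mathcal R_p^\rho(X)$ whenever $\theta\ge1+\beta$.

\emph{Case 1: $p\in(1+\beta,2+\beta)$.} Let $\theta<1+\beta$. The gauge
$\delta:=\min\{1,m/2\}$ is admissible, because $m^{\beta-\theta}$ is locally
integrable. Put
\[
 v(x):=\frac{x_2}{m(x)}\quad\text{and}\quad T:=\{x:|x_2|<\dist(x_1,K)\}.
\]
For $x,y\notin S$, we have $|v(x)-v(y)|\le2|x-y|/\max\{m(x),m(y)\}$. If $x,y\notin T$
and $|x-y|\le\delta(x)$, then $x_2$ and $y_2$ have the same sign, so $v(x)=v(y)$.
Hence $g:=2m^{-1}\one_T$ is a $\delta$-gradient of $v$. Since $1+\beta-p\in(-1,0)$,
\eqref{eq:gaps} with $\kappa=2+\beta-p$ gives
\[
 \int_{[-R,R]^2}g^p\,d\mu\lesssim
 \int_{[-R,R]\setminus K}\dist(x_1,K)^{1+\beta-p}\,dx_1<\infty
\]
for any $R>0$. Let $\zeta$ be a compactly supported Lipschitz function equal to $1$
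near $S$. Then $\zeta v$ is bounded and has a $\delta$-gradient in $L^p(\mu)$.
However, $v=\operatorname{sgn}x_2$ on each vertical line through $K$, and $K$ has
positive length. So $\zeta v\notin W^{1,1}_{\loc}(\R^2)$, and $\delta$ is not
$p$-removable. Thus $\gamma\notin\mathcal R_p^\rho(X)$.

Suppose in addition that $\theta\ge1$, and let $\E_\lambda(\one_E;B)<\infty$ for some
measurable set $E$, disc $B$, and $\lambda$. Since $1+\gamma>0$, all sufficiently
close pairs in $(B\cap E)\times(B\setminus E)$ contribute to the energy. Hence, on
any small disc $B'\Subset B\setminus S$,
\[
 \int_{B'}\int_{B'}\frac{|\one_E(x)-\one_E(y)|}{|x-y|^3}\,dx\,dy<\infty.
\]
By a theorem of Brezis \cite{Br}, this forces $\one_E$ to be almost everywhere
constant on $B'$. As $B\setminus S$ is connected, $\one_E$ is almost everywhere
constant on $B$. So \eqref{eq:NPI} holds for all characteristic functions.

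\emph{Case 2: $p\in(2+\beta,\infty)$.} We show that $S$ is $p$-removable. Let
$u\in\Nloc(\R^2\setminus S)$ be bounded, with $|\nabla u|\in L^p(\mu)$. Then
$|\nabla u|\in L^p(|x_2|^\beta\,dx)$, so $u$ is locally in $W^{1,1}$ up to the
boundary of each half-plane $\{\pm x_2>0\}$. The even reflections of these two
restrictions are Sobolev functions for the $A_p$ weight $|x_2|^\beta$. That weight
has upper dimension $2+\beta<p$, so the reflections have continuous representatives
by Morrey's embedding \cite[Theorem~5.1]{HK}.

The two boundary traces of $u$ are therefore continuous. They agree on the dense set
$\R\setminus K$, and hence everywhere. It follows that $u\in W^{1,1}_{\loc}(\R^2)$,
and so $u\in\Nloc(X)$. Outside $S$, the weight is locally comparable to a constant.
Theorem~\ref{thm:local} with $q=1$ now gives $\gamma\in\mathcal R_p^\rho(X)$ for
$\theta\ge1$, and part (i) excludes $\theta<1$. This finishes the proof of
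Theorem~\ref{thm:ranges}.
\end{proof}

\begin{proposition}\label{prop:s}
Let $X:=\R^N$ with Lebesgue measure, $D:=N$, $\gamma\in(-\infty,0)$, and
$s\in[p,\infty)$. If \eqref{eq:NPI} holds for Lipschitz functions, then
$\frac1s\ge\frac1p-\frac1{D_\gamma}$.
\end{proposition}

\begin{proof}
The case $(V,\gamma)$ is the case $(\rho,N\gamma)$ with $\lambda$ rescaled, so let
$\phi=\rho$. The derivation of \eqref{eq:classical} applies to any $s$. Testing that
inequality on concentrating bump functions gives $\frac1s\ge\frac1p-\frac1N$.

It remains to prove $\frac1s\ge\frac1p-\frac1\theta$, which is trivial unless
$\gamma<-1$. Let $\gamma<-1$, let $B$ be the unit ball, and let $\lambda=1$. For small
$t>0$, take a ball $B'$ concentric with $B$ and of measure $t^\theta$. Take a Lipschitz
function $f$ with $0\le f\le t^{1+\gamma}$ that vanishes outside $B'$ and equals
$t^{1+\gamma}$ on $\frac12B'$. Any pair contributing to the energy has one point in
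$B'$ and satisfies $|x-y|>t$, because $1+\gamma<0$. Hence
$\E_1(f;\R^N)\lesssim|B'|t^{-\theta}=1$. On the other hand,
\[
 \fint_B\fint_B|f(x)-f(y)|^s\,dx\,dy\gtrsim t^{\theta+s(1+\gamma)}.
\]
Letting $t\to0^+$ in \eqref{eq:NPI}, we obtain $\theta+s(1+\gamma)\ge0$, which is the
required inequality.
\end{proof}

\end{document}
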